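\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newenvironment{para}[1]%
{\par\medskip\refstepcounter{lemma}\noindent\textbf{\thelemma\ #1}\ }%
{\par\medskip}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\PGL}{\operatorname{PGL}}

\title{Characteristic numbers of rational cuspidal curves\\
and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Counts of rational curves with higher cusps or prescribed contacts can detect
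the solutions of any Diophantine equation. For every integer polynomial $P(m)$
we construct an integer $\mu$ and lattice polygons $\Delta(m)$, with vertices
affine-linear in $m$, such that the number of rational curves with Newton polygon
$\Delta(m)$ and a cusp $y^\mu=x^{\mu+1}$ at a given point is $(\mu-1)!$ if
$P(m)\neq0$, and one less if $P(m)=0$. A similar statement, with answers $1$ and
$0$, holds for rational curves in $\P^n$ with prescribed osculating spaces.
Hence no algorithm decides whether a proposed formula for such numbers is
correct. We also give characteristic numbers of plane cuspidal curves whose
generating function satisfies no algebraic differential equation.
\end{abstract}

\section*{Introduction}

The characteristic numbers of rational curves are governed by differential
equations for their generating function
(Graber-Kock-Pandharipande~\cite{GKP}), and much work has gone into extending
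such solutions to curves with cusps and higher contacts.
Ernstr\"om-Kennedy~\cite{EK} counted plane rational curves with an ordinary cusp,
and Colley-Ernstr\"om-Kennedy~\cite{CEK} treated triple contacts.
Kock~\cite{Kock} derived differential equations for both problems, on $\P^2$ and
on $\P^1\times\P^1$, from the calculus of modified psi classes.
Zinger~\cite{Zinger} developed a method for counting singular rational curves in
$\P^n$, and Ganor-Shustin~\cite{GS} gave a tropical count of curves with one
ordinary cusp on toric surfaces. For arbitrary singularities there are universal
polynomials, valid when the linear system is sufficiently ample
(Li-Tzeng~\cite{LT}, Rennemo~\cite{Rennemo}). For curves without cusps, one also
knows in many cases that the numbers are piecewise polynomial in the contact
orders, cf.~Ardila-Brugall\'e~\cite{AB} and Hahn-Reda~\cite{HR}.

These results suggest that, at least in genus zero, there should be a solution of
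the same kind for every type of cusp or contact, without ampleness hypotheses.
Failing that, one would like to know when a given formula applies. Hilbert's
fifteenth problem~\cite{Hilbert} asks that enumerative numbers be established
``with an exact determination of the limits of their validity''.

\bigskip

The present note shows that in this generality neither is possible. Let $P$ be
any integer polynomial in $m=(m_1,\ldots,m_r)$. The main result,
Theorem~\ref{thm:toric}, provides an integer $\mu$ and polygons $\Delta(m)$, with
vertices affine-linear in $m\in\N^r$, such that the number of rational curves
with Newton polygon $\Delta(m)$ and a cusp of type $y^\mu=x^{\mu+1}$ at a given
point is
$$
(\mu-1)!\quad\text{if }P(m)\neq0,\qquad\qquad
(\mu-1)!-1\quad\text{if }P(m)=0 .
$$
There is a single cusp, of fixed type, and the problem always has the expected
dimension. Theorem~\ref{thm:Pn} does the same for a fixed projective space: it
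gives a family of problems about rational curves with three ramification points
and general osculating conditions, whose answer is $1$ if $P(m)\neq0$ and $0$ if
$P(m)=0$. So the exceptions to a constant formula can be the solutions of any
Diophantine equation, and it is undecidable whether there are any
(Corollary~\ref{cor:undecidable}). Arithmetic exceptions occur already in $\P^2$.
Proposition~\ref{prop:pell} computes characteristic numbers which drop on the
solutions of a Pell equation, and their generating function satisfies no
algebraic differential equation (Corollary~\ref{cor:DE}).

Each single number is of course computable by elimination. The results concern
formulae for infinite families. They need cusps or contacts of high order, and
they say nothing against formulae for ordinary cusps.

The statements are in the spirit of Vakil's Murphy's law~\cite{Vakil}, which
concerns singularities of moduli spaces rather than numbers. Two earlier
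observations are close to the geometry used here.
Ruffo-Sivan-Soprunova-Sottile~\cite{RSSS} found that three osculating flags of a
rational normal curve need not be general for Schubert calculus on a flag
variety. Castravet-Laface-Tevelev-Ugaglia~\cite{CLTU} used the arithmetic of
curves with a point of high multiplicity in the torus to study blown-up toric
surfaces. In Section~\ref{Sec:Pn} we use an integral variant of Shpilka's
idea~\cite{Shpilka} of writing an arbitrary polynomial as an elementary symmetric
function of affine forms.

\section{Preliminaries}

\begin{para}{Conventions.}
The ground field is $\C$, and $\N=\{0,1,2,\ldots\}$. We write
$m=(m_1,\ldots,m_r)$, with $r\geq1$, and $\sigma=1+m_1+\cdots+m_r$. An
{\em affine form} is a polynomial in $m$ of degree at most $1$. The complete
symmetric function of degree $j$ is denoted $h_j$, with $h_j=0$ for $j<0$.
\end{para}

\begin{para}{Newton polygons.}\label{newton}
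Let $T=(\C^*)^2$, with coordinates $X,Y$, and let $C\subset T$ be an irreducible
curve with two-dimensional Newton polygon $\Delta$, taken up to translation. Each
branch of $C$ at infinity has a vector $(\ord X,\ord Y)$, which is an inner
normal to an edge of $\Delta$. The vectors belonging to one edge add up to its
{\em weighted normal}, the primitive inner normal times the lattice length of
the edge. Conversely, nonzero lattice vectors which span the plane, have
different directions, and add up to zero, are the weighted normals of a unique
polygon.

Suppose that a rational map $\P^1\dashrightarrow T$ has a point whose vector is
primitive, and that no other point has a vector in that direction. Then the map
is birational onto its image: it is totally ramified at that point, so its degree
divides the vector.

The elements $t\in T$ such that $tC$ passes through two general points $q_1,q_2$
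correspond to the points of $q_1^{-1}C\cap q_2^{-1}C$. By Bernstein's
theorem~\cite{Bernstein} there are $2\Area(\Delta)$ of them.
\end{para}

\begin{para}{Cusps.}
A {\em $\mu$-cusp} is a branch of topological type $y^\mu=x^{\mu+1}$, that is, a
branch with a parametrisation $f_0+f_\mu t^\mu+f_{\mu+1}t^{\mu+1}+\cdots$ in which
the vectors $f_\mu$ and $f_{\mu+1}$ are independent. If $\Delta$ has $2\mu$
lattice points on its boundary, the rational curves with polygon $\Delta$ depend
on $2\mu-1$ parameters, and a $\mu$-cusp at a given point is expected to impose
$2\mu-1$ conditions. Let $N_\mu(\Delta)$ denote the number of irreducible
rational curves in $T$ with Newton polygon $\Delta$ and a $\mu$-cusp at $(1,1)$.
No condition is imposed on the other branches of the curve.
\end{para}

\begin{para}{Ramification and osculating spaces.}\label{pieri}
A nondegenerate map $\P^1\to\P^n=\P(W)$ of degree $d$ identifies $W^\vee$ with a
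space $V$ of polynomials of degree at most $d$. Its {\em vanishing sequence} at
$p$ is the list $\alpha_0<\cdots<\alpha_n$ of orders of elements of $V$ at $p$,
and the {\em weight} of $p$ is $\sum(\alpha_i-i)$. By Pl\"ucker's formula the
weights add up to $(n+1)(d-n)$. The {\em osculating space} $O_j(p)\subset W$, of
vector space dimension $j$, is the annihilator of
$\{s\in V\mid\ord_p s\geq\alpha_j\}$.

Ramification conditions at distinct points of $\P^1$ define Schubert varieties in
the Grassmannian of spaces $V$, and these always meet properly
(Eisenbud-Harris~\cite{EH}, Theorem~2.3). We use the following consequence.
{\em Suppose that $V$ is ramified only at $0$, $\infty$ and $1$, and that the
partition with parts $\alpha_i-i$ at $1$ is a single row or a single column. Then
$V$ is the only space with these three vanishing sequences, and it counts with
multiplicity one.} Indeed, by Pieri's formula the intersection number is at most
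$1$.
\end{para}

\section{Weighted power sums}

\begin{para}{Configurations.}
Let $\mu\geq3$, and let $w=(w_0,\ldots,w_\mu)$ be a vector with $\sum w_l=0$. Call
it {\em non-resonant} if no nonempty proper subset of its entries has sum zero. A
{\em configuration} for $w$ is a non-constant vector $y=(y_0,\ldots,y_\mu)$ such
that
\begin{equation}\label{conf}
\sum_l w_ly_l^j=0,\qquad j=1,\ldots,\mu-1,
\end{equation}
taken up to affine transformations $y_l\mapsto\alpha y_l+\beta$. The equations say
that $\prod(z-y_l)^{w_l}=1+O(z^{-\mu})$ at infinity. Such functions were used by
Belyi~\cite{Belyi}. The count in the next lemma is known,
cf.~Gendron-Tahar~\cite{GT}.
\end{para}

\begin{lemma}\label{count}
A non-resonant $w$ has exactly $(\mu-1)!$ configurations. Each is a simple
solution of (\ref{conf}) with distinct coordinates, and for some $\kappa\neq0$,
\begin{equation}\label{residue}
w_l=\frac{\kappa}{\prod_{i\neq l}(y_l-y_i)},\qquad\quad
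\sum_l w_ly_l^j=\kappa\,h_{j-\mu}(y)\quad(j\geq0).
\end{equation}
\end{lemma}

\begin{proof}
Suppose $y$ takes at most $\mu$ different values. Then Vandermonde's determinant,
applied to the exponents $j=0,\ldots,\mu-1$, shows that the $w_l$ belonging to
each value add up to zero. This is excluded, so the $y_l$ are distinct. Normalise
$y_0=0$ and regard (\ref{conf}) as equations on $\P^{\mu-1}$. The Jacobian matrix
$(jw_ly_l^{j-1})$ has rank $\mu-1$ at every solution, so B\'ezout's theorem gives
the count. The kernel of the matrix $(y_l^j)_{0\leq j<\mu}$ is a line, and
(\ref{residue}) follows from the residue theorem for $z^jdz/\prod(z-y_l)$.
\end{proof}

\begin{lemma}\label{pairing}
For $w$ in a dense Zariski open set, any two different configurations $x$ and $y$
satisfy $\sum w_lx_ly_l\neq0$.
\end{lemma}

\begin{proof}
The condition does not depend on the representatives, and we take $x_0=y_0=0$. By
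Lemma~\ref{count}, the pairs of different configurations form a finite \'etale
cover of the space of non-resonant vectors. Suppose the sum vanishes on a
component of this cover. Then it vanishes identically for two holomorphic
families $x(w)$, $y(w)$ of different configurations, defined near
$w^\circ=(-\mu,1,\ldots,1)$. Write $x,y$ for their values at $w^\circ$. By Newton's
identities we can scale so that $x_1,\ldots,x_\mu$ are the $\mu$-th roots of unity
in some order, and likewise $y_1,\ldots,y_\mu$.

Let $\phi$ be the polynomial of degree at most $\mu$ with $\phi(x_l)=y_l$ for all
$l$. By (\ref{residue}), the equations $\sum w^\circ_ly_l=0$ and
$\sum w^\circ_lx_ly_l=0$ give $\deg\phi\leq\mu-2$. Let $\Phi$ be the primitive of
$\phi$ with $\Phi(0)=0$, and define $\Psi$ in the same way with $x$ and $y$
interchanged. Since $\Phi$ and $\Psi$ have degree less than $\mu$,
$$
\sum_l w_l\Big(x_l(w)y_l(w)-\Phi\big(x_l(w)\big)-\Psi\big(y_l(w)\big)\Big)=0
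$$
identically. Differentiate at $w^\circ$. The terms with $dx_l$ and $dy_l$ cancel,
so $x_ly_l-\Phi(x_l)-\Psi(y_l)$ is independent of $l$. Taking $l=0$ shows that it
is zero.

Now use the norm $\|v\|^2=\frac1\mu\sum_{l\geq1}|v_l|^2$, for which the vectors
$1,x,\ldots,x^{\mu-1}$ are orthonormal. We have $\phi=\sum_{j\geq1}\phi_jz^j$ with
$\sum|\phi_j|^2=\|y\|^2=1$, so
$$
\|\Phi(x)\|^2=\sum_{j\geq1}\frac{|\phi_j|^2}{(j+1)^2}\leq\frac14,
$$
with equality only if $\phi$ is linear. Likewise $\|\Psi(y)\|\leq\frac12$. But
$\|\Phi(x)+\Psi(y)\|=\|xy\|=1$. Hence $\phi$ is linear, and $x$ and $y$ are the
same configuration, a contradiction.
\end{proof}

The next lemma will make the edges of our polygons primitive.

\begin{lemma}\label{primitive}
Let $a\geq6$ be even and $\mu=a+1$. There are integer vectors $x$, $w$, $n^\circ$,
indexed by $0,\ldots,\mu$, with the following properties, where $s=\sum x_l$.
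\begin{itemize}
\item[\rm(i)] The vector $w$ is non-resonant, has distinct entries, and satisfies
the conclusion of Lemma~\ref{pairing}; and $x$ is a configuration for $w$ with
$x_0=0$.
\item[\rm(ii)] $h_2(x)\neq h_1(x)^2$, and the numbers $x_l^2-sx_l$ are distinct.
\item[\rm(iii)] $\sum n^\circ_l=a$, and $\sum n^\circ_lx_l^j=0$ for
$1\leq j\leq a$, $j\neq a-1$.
\item[\rm(iv)] $\gcd(w_l,n^\circ_l)=1$ for all $l$.
\end{itemize}
\end{lemma}

\begin{proof}
Given distinct integers $x_0=0,x_1,\ldots,x_\mu$, put
$\pi_l=\prod_{i\neq l}(x_l-x_i)$, and let $w$ be a primitive integer vector
proportional to $(1/\pi_l)$. The map $x\mapsto[w]$ is dominant by
Lemma~\ref{count}, so (i) and (ii) hold for $x$ in a dense Zariski open set
$\Omega$.

Consider the linear forms $x_i-x_l$ and $x_i+x_l-s$, for $i<l$, in the variables
$x_1,\ldots,x_\mu$. No two are proportional. Choose $b\in\Z^\mu$ at which none
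vanishes, and let $p_0$ exceed both the number of forms and their absolute values
at $b$. We claim that $x\in\Omega$ can be chosen so that no prime $p\leq p_0$
divides any $w_l$, and no prime $p>p_0$ divides the values of two of the forms.

Let $p\leq p_0$. The number of points is even, so we may put
$$
x_{2i}=i,\qquad x_{2i+1}=i+p^{\,e-2c_i},\qquad
c_i=\sum_{i'\neq i}v_p(i-i').
$$
For large $e$ all the $\pi_l$ have valuation $e$, so all the $w_l$ are prime to
$p$. This persists in a $p$-adic neighbourhood. Hence the first requirement holds
on a whole residue class modulo some $R$ whose prime factors are at most $p_0$.
Choose $x^\circ\in\Omega$ in this class with
$\ell(x^\circ)\ell'(b)-\ell'(x^\circ)\ell(b)\neq0$ for any two different forms
$\ell,\ell'$, and put $x=x^\circ+Rtb$. A prime dividing both $\ell(x)$ and
$\ell'(x)$ divides that determinant, so only finitely many $p>p_0$ need
attention. For each of them there is a residue of $t$ at which no form vanishes
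modulo $p$. Infinitely many $t$ have all these residues, and all but finitely
many give $x\in\Omega$. This proves the claim.

Now let $p$ be a prime dividing some $w_l$. Then $p>p_0$, and $p$ divides exactly
one of the forms, which is a difference $x_i-x_k$, say with valuation $v$. Thus
$w_i$ and $w_k$ are prime to $p$, and the other $w_l$ have valuation $v$. The
vector
$$
u^{(p)}_l=p^{-v}\,w_l\,(x_l-x_i)(x_l+x_i-s)
$$
is integral, and its entries with $l\neq i,k$ are prime to $p$. It is a
combination of $w$ and $\big(w_l(x_l^2-sx_l)\big)$, so (\ref{residue}) gives
$\sum u^{(p)}_lx_l^j=0$ for $0\leq j\leq a$, $j\neq a-1$. Put
$$
n^\circ=(a,0,\ldots,0)+\sum_p t_pu^{(p)} .
$$
Here $t_p$ is divisible by the other primes in the sum and is nonzero modulo $p$.
If $0\notin\{i,k\}$, we also require $a+t_pu^{(p)}_0\not\equiv0\pmod p$, which is
possible since $p\geq3$. Then (iii) and (iv) hold.
\end{proof}

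The polynomial $P$ will enter through one coefficient of an exponential series.
Fix $D\geq2$, and let $\alpha$ run through the monomials in $m$ of degree
$2\leq|\alpha|\leq D$.

\begin{lemma}\label{indices}
There are an even integer $a\geq6$ and distinct even positive integers
$j(\alpha,i)<a$, for $1\leq i\leq|\alpha|$, with the following property. If $J$
consists of $a-1$, $a$ and the $j(\alpha,i)$, then the coefficient of $t^a$ in
$\exp\big(\sum_{j\in J}L_jt^j\big)$ is
\begin{equation}\label{B}
B(L)=L_a+\sum_\alpha\prod_{i=1}^{|\alpha|}L_{j(\alpha,i)} .
\end{equation}
\end{lemma}

\begin{proof}
Consider rational numbers $\theta_{\alpha,i}>1/(D+1)$ with
$\sum_i\theta_{\alpha,i}=1$ for each $\alpha$. A relation
$\sum k_{\alpha,i}\theta_{\alpha,i}=1$ with $k_{\alpha,i}\in\N$ has
$\sum k_{\alpha,i}\leq D$, so there are finitely many candidates. Such a relation
holds for all choices of the $\theta$'s only if $k_{\alpha,i}=k_\alpha$ is
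independent of $i$ and $\sum k_\alpha=1$, that is, only if it is one of the
defining relations. Choose distinct $\theta$'s which satisfy no other. Let $a$ be
twice a common denominator, and put $j(\alpha,i)=a\theta_{\alpha,i}$. The only odd
element of $J$ is $a-1>a/2$, so it occurs in no partition of $a$ with parts in $J$.
\end{proof}

Note that $B$ is irreducible over $\C$, being monic and linear in $L_a$.

\begin{lemma}\label{program}
Let $P\in\Z[m]$ have degree at most $D$, let $H\in\Z[L]$ be not divisible by $B$,
and let $\rho$ be a positive integer. There are a multiple $M$ of $\rho$, a point
$L^\circ\in(\rho\Z)^J$ with $H(L^\circ)\not\equiv0\pmod M$, and integer affine
forms $L_j(m)\equiv L_j^\circ\pmod M$, such that $B(L(m))$ is a nonzero constant
times $P(m)$.
\end{lemma}

\begin{proof}
The points of $(\rho\Z)^J$ on the hypersurface $B=0$ are Zariski dense in it.
Choose such a point $L^\circ$ with $H(L^\circ)\neq0$, and a multiple
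$M>|H(L^\circ)|$ of $\rho$. Put $M_e=M^{e!}$ and $L_{a-1}=L^\circ_{a-1}$. For
$\alpha=m_{k_1}\cdots m_{k_e}$ put
$$
L_{j(\alpha,1)}=L^\circ_{j(\alpha,1)}+c_\alpha M_em_{k_1},\qquad
L_{j(\alpha,i)}=L^\circ_{j(\alpha,i)}+M_em_{k_i}\quad(i\geq2).
$$
The product $\Pi_\alpha$ of these forms is $c_\alpha M_e^e\alpha$ plus terms of
lower degree, and all its non-constant coefficients are divisible by $M_e$.

Choose the integers $c_\alpha$ by descending induction on $e$, so as to cancel
the terms of degree $e$ in $M_{D+1}P-\sum_{|\beta|>e}\Pi_\beta$. This is possible
because their coefficients are divisible by $M_{e+1}$, hence by $M_e^e$. Then
$L_a:=M_{D+1}P-\sum\Pi_\alpha$ is an affine form. It is congruent to $L_a^\circ$
modulo $M$ because $B(L^\circ)=0$, and $B(L(m))=M_{D+1}P(m)$.
\end{proof}

\section{Cuspidal curves in toric surfaces}

\begin{para}{The polygons.}\label{polygons}
Let $\mu=a+1\geq3$. Let $w\in\Z^{\mu+1}$ be non-resonant with distinct entries,
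and let $n\in\Z^{\mu+1}$ satisfy $\sum n_l=a$ and $\gcd(w_l,n_l)=1$. Denote by
$\Delta(w,n)$ the polygon with weighted normals
$$
(w_0,-n_0),\ \ldots,\ (w_\mu,-n_\mu),\ (0,a).
$$
It has $\mu+1$ edges of lattice length $1$ and one of length $a$, hence $2\mu$
lattice points on the boundary.

A rational curve with this polygon has one branch for each short edge. So if it
is parametrised with $z=\infty$ mapping to $(1,1)$, it has the form
\begin{equation}\label{param}
X=\prod_l(z-y_l)^{w_l},\qquad Y=g(z)\prod_l(z-y_l)^{-n_l},
\end{equation}
where the $y_l$ are distinct, $g$ is monic of degree $a$, and $g(y_l)\neq0$ for
all $l$. Conversely, by \ref{newton}, every such map is birational onto a curve
with polygon $\Delta(w,n)$.
\end{para}

\begin{para}{The cusp conditions.}
Put $t=1/z$. The condition $X=1+O(t^\mu)$ says that $y$ is a configuration for
$w$. Write
$$
X=1+X_\mu t^\mu+X_{\mu+1}t^{\mu+1}+\cdots,\qquad
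F=\prod_l(1-y_lt)^{n_l}=\sum_jF_jt^j .
$$
Here $X_\mu\neq0$ by (\ref{residue}). The condition $Y=1+O(t^\mu)$ says that $g$
equals
$$
g_y(z)=z^a+F_1z^{a-1}+\cdots+F_a ,
$$
and then $Y=1-F_\mu t^\mu+(F_1F_\mu-F_{\mu+1})t^{\mu+1}+\cdots$. The branch at
$t=0$ is a $\mu$-cusp if and only if
$$
\delta_y:=X_\mu(F_1F_\mu-F_{\mu+1})+X_{\mu+1}F_\mu
$$
is nonzero. Put $R_y=\delta_y\prod_lg_y(y_l)$. For fixed $w$ and $y$ this is a
polynomial in $n$.
\end{para}

\begin{prop}\label{N}
The number $N_\mu(\Delta(w,n))$ is the number of configurations $y$ for $w$ with
$R_y(n)\neq0$. Each of the curves is a simple solution of the cusp conditions, and
the cusp is its only singular branch in $T$.
\end{prop}

\begin{proof}
The form $dX/X$ has $\mu+1$ simple poles and a zero of order $\mu-1$ at infinity,
so it has no other zero. Thus the cusp is the only singular branch. It follows
that the curve determines the point $\infty$ of its normalisation. It also
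determines the points $y_l$, since they belong to different edges. So different
configurations give different curves. The solutions are simple by
Lemma~\ref{count}, since the equations for $g$ are linear and triangular.
\end{proof}

\begin{thm}\label{thm:toric}
Let $P\in\Z[m_1,\ldots,m_r]$ have degree at most $D$, where $D\geq2$. One can
construct an integer $\mu$, depending only on $r$ and $D$, and convex lattice
polygons $\Delta(m)$, $m\in\N^r$, whose vertices have affine forms as
coordinates, such that
$$
N_\mu(\Delta(m))=
\begin{cases}
(\mu-1)! & \text{if }P(m)\neq0,\\
(\mu-1)!-1 & \text{if }P(m)=0.
\end{cases}
$$
\end{thm}

\begin{proof}
Take $a$ and $J$ from Lemma~\ref{indices}, put $\mu=a+1$, and take $x,w,n^\circ$
from Lemma~\ref{primitive}. Let $\kappa$ be the constant of (\ref{residue}) for
$x$. For $j\in J$ choose $\nu^{(j)}\in\Q^{\mu+1}$ such that, for $0\leq i\leq a$,
the sum $\sum_l\nu_l^{(j)}x_l^i$ is $-j$ if $i=j$ and zero otherwise. By
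(\ref{residue}) we may take
\begin{equation}\label{nu}
\nu^{(a)}_l=-\frac a\kappa\,w_lx_l,\qquad
\nu^{(a-1)}_l=-\frac{a-1}\kappa\,w_l(x_l^2-sx_l).
\end{equation}
Put $n(L)=n^\circ+\sum_{j\in J}L_j\nu^{(j)}$, so that $\sum n_l(L)=a$. Choose a
representative with algebraic coordinates for each configuration $y$, and regard
$R_y$ as a polynomial in $L$.

\medskip
{\em For $y\neq x$, the polynomial $R_y$ is not divisible by $B$.} Let $\lambda$ be
the linear part of $F_1=-\sum n_l(L)y_l$. Its coefficient of $L_a$ is
$\frac a\kappa\sum w_lx_ly_l$, which is nonzero by Lemma~\ref{pairing}. The
coefficients of $\log F$ have degree at most $1$ in $L$, so $F_j$ has leading form
$\lambda^j/j!$. Hence $g_y(y_l)$ has leading form $\lambda^a/a!$, and $\delta_y$
has leading form
$X_\mu\big(\frac1{\mu!}-\frac1{(\mu+1)!}\big)\lambda^{\mu+1}$. The leading form of
$R_y$ is therefore a nonzero multiple of a power of $\lambda$. It is not
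divisible by the leading form of $B$, which has degree $D\geq2$ and degree at
most $1$ in each variable.

\medskip
{\em The polynomial $R_x$ is divisible by $B$, and is not zero.} For $y=x$ we have
$$
\log F=\gamma t^{a-1}+\sum_{j\in J}L_jt^j+O(t^\mu)
$$
for some constant $\gamma$. Since $x_0=0$ and $B$ does not involve $L_{a-1}$,
Lemma~\ref{indices} gives $g_x(x_0)=F_a=B(L)$.

To see that $R_x\neq0$, put $L_{a-1}=-\gamma$, $L_a=u$, and all other $L_j=0$.
Then $g_x=z^a+u$, so $g_x(x_l)\neq0$ for general $u$. Comparing power sums shows
that $n=(a,0,\ldots,0)+u\nu^{(a)}+\tau w$ for some $\tau$. Hence (\ref{residue})
gives, modulo $t^{\mu+2}$,
$$
\log X=-\kappa\Big(\frac{t^\mu}\mu+h_1\frac{t^{\mu+1}}{\mu+1}\Big),\qquad
\log Y+\tau\log X=-au\Big(h_1\frac{t^\mu}\mu+h_2\frac{t^{\mu+1}}{\mu+1}\Big).
$$
Since $h_2(x)\neq h_1(x)^2$, we get $\delta_x\neq0$ for $u\neq0$.

\medskip
{\em The family.} Write $\prod_yR_y=B^eH_0$ with $H_0$ not divisible by $B$.
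Multiplying the Galois conjugates of $H_0$ and clearing denominators, we get a
multiple $H\in\Z[L]$ of $H_0$ which is still not divisible by $B$. By the two
claims, at any point where $H\neq0$ we have $R_y\neq0$ for all $y\neq x$, and
$R_x=0$ if and only if $B=0$.

Choose $\rho$ so that all entries of all the $\rho\nu^{(j)}$ are integers
divisible by $\prod w_l$. Apply Lemma~\ref{program}, and then add $KM\sigma$ to
$L_{a-1}(m)$, where $K$ is a large integer. This changes neither $B(L(m))$ nor
$L(m)$ modulo $M$. The vector $n(m)=n(L(m))$ is integral and congruent to
$n^\circ$ modulo $\prod w_l$, so $\Delta(m)=\Delta(w,n(m))$ is defined. For all
$m$ we have $H(L(m))\equiv H(L^\circ)\not\equiv0\pmod M$. The formula for
$N_\mu(\Delta(m))$ now follows from Proposition~\ref{N} and Lemma~\ref{count}.

By (\ref{nu}) and Lemma~\ref{primitive}(ii), for large $K$ the order of the ratios
$n_l(m)/w_l$ is the same for all $m\in\N^r$. So the cyclic order of the edges is
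constant, and the vertices are partial sums of a fixed sequence of vectors of
affine forms. Finally, each choice in the construction is made by elimination or
by a search which is known to terminate.
\end{proof}

\begin{cor}\label{degree}
The rational curves with polygon $\Delta(m)$ and a $\mu$-cusp anywhere in $T$ form
a family of the expected dimension $2$. The number of them through two general
points is $2\Area(\Delta(m))\cdot(\mu-1)!$ if $P(m)\neq0$, and is smaller by
$2\Area(\Delta(m))$ if $P(m)=0$.
\end{cor}

\begin{proof}
Each curve has a single cusp, so the family consists of $N_\mu(\Delta(m))$ free
$T$-orbits. Now apply \ref{newton}.
\end{proof}

\begin{rem}
When $P(m)=0$, a root of $g_x$ runs into $x_0$. Two branches at infinity merge,
and the curve acquires a smaller Newton polygon. Nothing happens to the shape of
$\Delta(m)$ at these values: the number of edges, their lattice lengths and their
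cyclic order are constant, and the determinant of any two edges is an affine form.
\end{rem}

\section{Curves in $\P^n$ with prescribed contacts}\label{Sec:Pn}

In this section the target is fixed and homogeneous, and the conditions are
general flags.

\begin{para}{Three flags.}
Let $\dim W=2c$, with $c\geq2$. Consider triples of partial flags
\begin{equation}\label{flags}
A_1\subset\cdots\subset A_c,\qquad A'_1\subset\cdots\subset A'_c,\qquad
A''_c\subset A''_{c+1},
\end{equation}
where subscripts are dimensions and $A_0=A'_0=0$. Call a triple {\em general} if
$A_c\oplus A'_c=W$, and $A_i\oplus A'_j\oplus A''_k=W$ whenever $i+j+k=2c$ and
$k\in\{c,c+1\}$.
\end{para}

\begin{lemma}\label{orbit}
The general triples form a dense open set on which $\PGL(W)$ acts simply
transitively.
\end{lemma}

\begin{proof}
The projection $\pi:W\to W/A''_c$ is an isomorphism on $A_c$ and on $A'_c$. The
conditions with $k=c$ say that the images of the first two flags are opposite.
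They split $W/A''_c$ into the lines $\pi A_i\cap\pi A'_{c+1-i}$. The conditions with
$k=c+1$ say that a generator of $A''_{c+1}/A''_c$ has a nonzero component in each
line. Lift these components to $e_i\in A_c$ and to $e'_i\in A'_c$. This gives a
basis of $W$, unique up to a common scalar, with
$$
A_i=\langle e_1,\ldots,e_i\rangle,\qquad
A'_j=\langle e'_{c+1-j},\ldots,e'_c\rangle,
$$
$$
A''_c=\langle e_1-e'_1,\ldots,e_c-e'_c\rangle,\qquad
A''_{c+1}=A''_c+\langle e_1+\cdots+e_c\rangle .
$$
Conversely, every basis gives a general triple.
\end{proof}

\begin{para}{Projections of monomial curves.}\label{V}
It is convenient to use exponents in $\frac12+\Z$. Let $b$ be an odd positive
integer and $I=\{-\frac b2,-\frac b2+1,\ldots,\frac b2\}$. Let $U$ be a set of
$\nu\geq b+4$ exponents outside $I$, of both signs, with $b+\nu=2c$. Put
$E=I\cup U$ and $Q(x)=\prod_{u\in U}(x-u)$, and let
$$
V=\Big\{\ \sum_{e\in E}s_ez^e\ \Big|\ \sum_{e\in E}s_eQ(e)=0\ \Big\}.
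$$
After multiplication by $z^{-\min E}$, this is a space of polynomials of dimension
$2c$. It defines a map $\P^1\to\P^{2c-1}$ of degree $d=\max E-\min E$.

A basis of $V$ consists of the monomials $z^u$, for $u\in U$, and the binomials
$Q(e+1)z^e-Q(e)z^{e+1}$, for $e,e+1\in I$. Order it by increasing exponents. The
vanishing sequence at $0$ consists of the numbers $e-\min E$ with
$e\in E\setminus\{\frac b2\}$, and that at $\infty$ of the numbers $\max E-e$ with
$e\in E\setminus\{-\frac b2\}$.

A sum $\sum s_ez^e$ has order at least $k$ at $1$ if and only if $\sum s_eq(e)=0$
for all polynomials $q$ of degree less than $k$. So a nonzero element of $V$ has
order at most $2c$, and never exactly $\nu$. The vanishing sequence at $1$ is thus
$(0,\ldots,\nu-1,\nu+1,\ldots,2c)$, which corresponds to a column of length $b$.
The three weights add up to $2c(d-2c+1)$, so by \ref{pieri} the space $V$ is the
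only one with these vanishing sequences.

Fix a general triple (\ref{flags}). Let $N(E)$ be the number of nondegenerate
three-pointed rational curves of degree $d$ in $\P(W)$ which have these vanishing
sequences at the marks $p,p',p''$, and satisfy
$$
O_i(p)=A_i,\qquad O_j(p')=A'_j,\qquad O_k(p'')=A''_k
$$
for all indices occurring in (\ref{flags}). By Lemma~\ref{orbit}, $N(E)=1$ if the
osculating flags of $V$ at $0,\infty,1$ form a general triple, and $N(E)=0$
otherwise.

A {\em window} is a set $E'$ of $k+1$ consecutive elements of $E$, with
$k\in\{c,c+1\}$, which contains at least two elements of $I$. Its {\em value} is
\begin{equation}\label{value}
Q[E']=\sum_{e\in E'}\frac{Q(e)}{\prod_{e'\in E'\setminus\{e\}}(e-e')}
=[t^{\nu-k}]\ \frac{\prod_{u\in U\setminus E'}(1-ut)}{\prod_{e\in E'\cap I}(1-et)} .
\end{equation}
The second equality is the residue theorem for $Q(x)dx/\prod_{e\in E'}(x-e)$.
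\end{para}

\begin{prop}\label{windows}
We have $N(E)=1$ if all windows have nonzero value, and $N(E)=0$ otherwise.
\end{prop}

\begin{proof}
The spaces $O_i(0)$ and $O_j(\infty)$ are spanned by the first $i$ and the last
$j$ vectors of the dual basis. In particular $O_c(0)\oplus O_c(\infty)=V^\vee$. Let
$i+j+k=2c$ with $k\in\{c,c+1\}$, and note that $k<\nu$. The sum
$O_i(0)+O_j(\infty)+O_k(1)$ fails to be direct if and only if some nonzero
combination of the $k$ remaining basis elements has order at least $k$ at $1$.

If these $k$ elements are monomials, this is impossible. Otherwise their exponents
form a window $E'$, and they span the space of all elements of $V$ supported on
$E'$. Every window arises in this way. Up to a scalar, the only sum supported on
$E'$ with order at least $k$ at $1$ is
$\sum_{e\in E'}z^e/\prod_{e'\neq e}(e-e')$. It lies in $V$ if and only if
$Q[E']=0$.
\end{proof}

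\begin{thm}\label{thm:Pn}
Let $P\in\Z[m_1,\ldots,m_r]$. One can construct an integer $c$, a degree $d(m)$,
and three vanishing sequences, where the degree and all entries of the sequences
are affine forms, with the following property. For $m\in\N^r$, the number of
nondegenerate rational curves of degree $d(m)$ in $\P^{2c-1}$ which have these
vanishing sequences at three marks, and osculate a general triple (\ref{flags})
there, is $1$ if $P(m)\neq0$ and $0$ if $P(m)=0$.
\end{thm}

\begin{proof}
Choose an odd $K\geq\max(3,\deg P)$. We first write
\begin{equation}\label{decomp}
P=\sum_{j=1}^s\varepsilon_j\,\ell_{j,1}\cdots\ell_{j,K},\qquad\varepsilon_j=\pm1,
\end{equation}
with integer affine forms which are positive on $\N^r$ and satisfy
$\ell_{j,i}>\ell_{j,1}+\cdots+\ell_{j,i-1}$ there. To do so, write each term of $P$
as a product $\lambda_1\cdots\lambda_K$ of integer affine forms, substitute
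$\lambda_i=(\lambda_i+R^i\sigma)-R^i\sigma$ with $R$ large, and expand.

\medskip
{\em The exponents.} Put $b=K+2^Ks$, and let $U=U_0\cup U_1\cup U_2$. The first two
parts are constant:
$$
U_0=\{\tfrac b2+1,\ldots,\tfrac b2+K\},\qquad
U_1=\{\pm\beta_1,\ldots,\pm\beta_K\},
$$
where $\frac b2+K<\beta_1<\cdots<\beta_K$ are elements of $\frac12+\Z$ to be chosen.
The part $U_2$ consists of the numbers
$$
u_{j,S}=\varepsilon_j(-1)^{K-|S|}\,M\Big(\tfrac12+R_j\sigma+\sum_{i\in S}\ell_{j,i}\Big),
\qquad 1\leq j\leq s,\quad S\subset\{1,\ldots,K\}.
$$
Here $M>2\beta_K$ is an odd integer to be chosen, and the positive integers $R_j$
satisfy $R_{j+1}\sigma>R_j\sigma+\sum_i\ell_{j,i}$ on $\N^r$. The absolute values
of the $u_{j,S}$ are distinct and exceed $\beta_K$. Their order and the signs of
the $u_{j,S}$ do not depend on $m$. So the degree and the vanishing sequences of
\ref{V} are given by affine forms. We have $\nu=b+2K$ and $c=b+K$, so the exponent
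$\nu-k$ in (\ref{value}) is $K$ or $K-1$.

\medskip
{\em The central window.} The set $E_0=I\cup U_0$ is a window with $k=c$. By
(\ref{value}),
$$
Q[E_0]=[t^K]\exp\Big(-\sum_{i\geq1}p_i\frac{t^i}i\Big),\qquad
p_i=\sum_{u\in U_1\cup U_2}u^i-\sum_{e\in I}e^i .
$$
Let $i$ be odd. The symmetric sets $U_1$ and $I$ contribute nothing to $p_i$. For
fixed $j$, the sum $\sum_Su_{j,S}^i$ is $\varepsilon_jM^i$ times a $K$-fold
difference of the function $x^i$, with steps $\ell_{j,1},\ldots,\ell_{j,K}$. Hence
$p_i=0$ for odd $i<K$, and $p_K=K!\,M^KP(m)$ by (\ref{decomp}). Every partition of
$K$ has an odd part, so
$$
Q[E_0]=-(K-1)!\,M^KP(m).
$$

{\em The other windows.} A window $E'\neq E_0$ contains $\beta_1$ or $-\beta_1$. It
cannot contain both, since it has at most $c+2$ elements. So
$E'\cap U_1=\{\varepsilon\beta_1,\ldots,\varepsilon\beta_\tau\}$ for a sign
$\varepsilon$ and some $\tau\geq1$. The elements of $U_2$ are divisible by $M$ in
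$\Z[\frac12]$. Thus $Q[E']$ is congruent modulo $M$ to
\begin{equation}\label{other}
[t^{K'}]\ G(t)\prod_{i\leq\tau}(1+\varepsilon\beta_it)\prod_{i>\tau}(1-\beta_i^2t^2),
\qquad K'\in\{K,K-1\},
\end{equation}
where $G=\prod_{u\in U_0\setminus E'}(1-ut)\big/\prod_{e\in E'\cap I}(1-et)$ belongs
to a finite list independent of $\beta$, $M$ and $m$.

Each expression (\ref{other}) is a nonzero polynomial in $\beta$. Indeed, its part
of degree $K'$ is obtained by replacing $G$ with $1$. It is a signed sum of
distinct monomials, each a product of $e$ of the variables
$\beta_1,\ldots,\beta_\tau$ and $(K'-e)/2$ of the squares
$\beta_{\tau+1}^2,\ldots,\beta_K^2$. The sum is not empty: take for $e$ the largest
integer at most $\min(\tau,K')$ with the parity of $K'$.

Choose $\beta$ so that these finitely many polynomials have nonzero values, and
then choose $M$ dividing none of the values. Now $Q[E']\neq0$ for every
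$E'\neq E_0$ and every $m$, and the theorem follows from
Proposition~\ref{windows}.
\end{proof}

\section{Formulae and differential equations}

By the theorem of Davis-Putnam-Robinson-Matiyasevich~\cite{Mat}, there are $r$ and
$D$ such that no algorithm decides whether an integer polynomial in $r$ variables
of degree at most $D$ has a zero in $\N^r$. The families constructed above are
specified by finitely many integers, which are computable from $P$.

\begin{cor}\label{cor:undecidable}
\begin{itemize}
\item[\rm(i)] There is a fixed $\mu$ such that no algorithm decides, given
polygons $\Delta(m)$ with vertices affine-linear in $m$, whether the formula
$N_\mu(\Delta(m))=(\mu-1)!$ holds for all $m$.
\item[\rm(ii)] No algorithm decides, given a family of problems as in
Theorem~\ref{thm:Pn}, whether all of them have a solution.
\item[\rm(iii)] If ZFC is consistent, there is a family for which the formula in
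{\rm(i)} holds for all $m$, but this cannot be proved in ZFC.
\end{itemize}
\end{cor}

\begin{proof}
For the families of Theorems~\ref{thm:toric} and~\ref{thm:Pn}, the properties in
(i) and (ii) are equivalent to the absence of zeros of $P$. If $P$ has a zero,
then ZFC refutes the formula for the family of Theorem~\ref{thm:toric}. If ZFC
proved it for every other $P$, a simultaneous search for a zero and for a proof
would decide whether $P$ has a zero. This gives (iii).
\end{proof}

\begin{para}{The projective plane.}
For $1\leq e\leq d-3$, consider plane rational curves of degree $d$ with three
marks, at which the vanishing sequences are
$$
(0,e,d-1),\qquad(0,d-e-1,d),\qquad(0,1,4).
$$
The first two branches have multiplicities $e$ and $d-e-1$, and the third mark is
a hyperflex. Let $C(d,e)$ be the number of such curves which have prescribed
general positions and tangent lines at the first two marks, and pass through two
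further general points.
\end{para}

\begin{prop}\label{prop:pell}
We have
$$
C(d,e)=\begin{cases}
d+e&\text{if }(d-e-2)^2\neq4de,\\
d-e-1&\text{if }(d-e-2)^2=4de.
\end{cases}
$$
\end{prop}

\begin{proof}
Put $f=d-e-1$ and
$$
X=z^e(z-\xi),\quad\xi=\frac{(e+1)(f-1)}{e(f+1)},\qquad
Y=z^{d-1}(z-\eta),\quad\eta=\frac{d(f+1)}{(d-1)(f-1)} .
$$
The space $V=\langle1,X,Y\rangle$ has the required sequences at $0$ and $\infty$.
It contains $\sum_iz^i/\prod_{i'\neq i}(i-i')$, where $i,i'$ run through
$\{0,e,e+1,d-1,d\}$, and this polynomial has order $4$ at $1$. By Pl\"ucker's
formula the sequence at $1$ is $(0,1,4)$, and by \ref{pieri} no other space has
these sequences.

The flags at $0$ and $\infty$ are opposite coordinate flags. Prescribing them
leaves the $T$-translates of the curve $(X,Y)$. So by \ref{newton} the number
$C(d,e)$ is twice the area of its Newton polygon. If $\xi\neq\eta$, the weighted
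normals are $(1,0)$, $(e,d-1)$, $(0,1)$ and $(-e-1,-d)$, and twice the area is
$d+e$. If $\xi=\eta$, then $(1,0)$ and $(0,1)$ are replaced by $(1,1)$, and twice
the area is $d-e-1$. Since $(e+1)(d-1)=de+f$, the equation $\xi=\eta$ reduces to
$(f-1)^2=4de$.
\end{proof}

The exceptional case is the Pell equation $f^2-2\big(\frac{d+e}2\big)^2=-1$. Its
solutions in our range are given by $f+\frac{d+e}2\sqrt2=(1+\sqrt2)^{2j+1}$,
$j\geq1$, that is,
$$
(d_j,e_j)=(9,1),\ (50,8),\ (289,49),\ (1682,288),\ \ldots
$$
In particular $d_j=\gamma\omega^j+O(1)$, with $\omega=3+2\sqrt2$ and $\gamma>0$.

\begin{cor}\label{cor:DE}
The series $\sum_{d,e}C(d,e)q^d$ satisfies no nontrivial algebraic differential
equation with coefficients in $\C[q]$.
\end{cor}

\begin{proof}
We use a gap argument in the tradition of Maillet, Ostrowski and
Lipshitz-Rubel~\cite{LR}. The series is a rational function minus
$G=\sum_j(2e_j+1)q^{d_j}$, so it is enough to treat $G$. Put
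$\theta=q\,\frac{d}{dq}$, and suppose $\Phi(q,G,\theta G,\ldots,\theta^sG)=0$ for a
nonzero polynomial $\Phi$, of total degree $D\geq1$ in the last $s+1$ variables.
Choose $i$ such that the coefficient of $q^i$ in $\Phi$ has a nonzero part $\Phi_0$
of degree $D$.

Let $j_1<\cdots<j_D$, with $j_1$ and all the gaps large. We claim that an equation
$$
i+d_{j_1}+\cdots+d_{j_D}=i'+d_{l_1}+\cdots+d_{l_k},\qquad
k\leq D,\quad0\leq i'\leq\deg_q\Phi,
$$
forces the $l$'s to be a permutation of the $j$'s, and hence $i'=i$. Otherwise
take a sequence of counterexamples in which $j_1$ and the gaps tend to infinity.
After passing to a subsequence, $k$ is constant, and each index and each
difference of indices either is constant or tends to $\pm\infty$. Group the
indices into clusters with constant differences. The sum
$\sum\omega^j-\sum\omega^l$ is bounded, so, starting from the highest cluster, the
contribution of each unbounded cluster must vanish. The $j$'s lie in $D$
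different unbounded clusters, and each of these must contain an $l$. Thus each
contains exactly one, equal to its $j$. This proves the claim.

It follows that the coefficient of $q^{i+d_{j_1}+\cdots+d_{j_D}}$ in
$\Phi(q,G,\ldots,\theta^sG)$ is
$$
(2e_{j_1}+1)\cdots(2e_{j_D}+1)\,\Psi(d_{j_1},\ldots,d_{j_D}).
$$
Here $\Psi$ is obtained from $\Phi_0$ by replacing each monomial
$\theta^{k_1}G\cdots\theta^{k_D}G$ with
$\sum_{\pi\in S_D}u_{\pi(1)}^{k_1}\cdots u_{\pi(D)}^{k_D}$, so $\Psi\neq0$. But the
tuples $(d_{j_1},\ldots,d_{j_D})$ in question are Zariski dense, and $\Psi$ would
have to vanish on all of them.
\end{proof}

\begin{rem}
A function which is quasi-polynomial on each of finitely many rational polyhedra
has a rational generating series. So $C(d,e)$ is not piecewise quasi-polynomial.
By contrast, the three vanishing sequences alone pose a Littlewood-Richardson
problem, whose solvability is decided by linear inequalities
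(Knutson-Tao~\cite{KT}). The arithmetic enters when the curves are counted in
projective space rather than up to projective equivalence.
\end{rem}

\end{document}
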